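\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\N}{{\mathbb N}}
\newcommand{\ci}{\mathcal I}
\newcommand{\LL}{\textup{\textsf{L}}}
\newcommand{\JJ}{\textup{\textsf{J}}}
\newcommand{\Po}{{\mathcal P}}
\newcommand{\E}{{}^2\!E}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Val}{\mathrm{Val}}

\begin{document}

\title[Non-monotone Induction and Nonprojectibility]{Non-monotone Induction and the First Nonprojectible Ordinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Normann has studied Kleene computability relative to non-monotone induction, regarded as a functional $\ci$ of type 3, and has shown that the least ordinal $\pi$ without a code computable in $\ci$ has strong closure properties. We determine this ordinal. If $\nu$ is the least nonprojectible ordinal, then $\pi$ is the least ordinal such that $\LL_\pi$ is a $\Sigma_1$-elementary substructure of $\LL_\nu$. Thus the sets of integers computable in $\ci$ are those that are $\Delta^1_2$ in the minimum $\beta$-model of $\Pi^1_2$-comprehension.

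The result holds uniformly relative to every functional $F$ of type 2. It follows that a functional of type 3 is computable in $\ci$ exactly when it is evaluated by a $\E$-computable transfinite strategy that, on input $F$, stops before the least $F$-nonprojectible ordinal. This bound is exact. We also solve Normann's two problems on $\Pi^1_1$-characterisable ordinals and on gaps in the lengths of computations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and history}
Every operator $\Gamma:\Po(\N)\to\Po(\N)$, monotone or not, generates a set $\ci(\Gamma)$: start from the empty set, and keep adding $\Gamma(A)$ to the current set $A$ until nothing new appears. The classical theory, for which we refer to Richter and Aczel \cite{RA}, measures the duration of this process when $\Gamma$ is definable in some prescribed way. Normann \cite{N} treats $\ci$ itself as a functional of type 3 and uses it as an oracle in the schemes S1--S9 of Kleene \cite{Kleene}. A step of one induction may then call further inductions, and the nesting may have transfinite rank. The resulting notion occurs naturally in analysis. For instance, it measures the cost of realising the Lindel\"of lemma for Baire space \cite{N18}.
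\smallskip

Two main theorems are proved in \cite{N}. (Our references to that paper follow the numbering of the arXiv version.) The first concerns the \emph{companion} of $\ci$, the collection of sets with codes computable in $\ci$. The companion is an admissible set $\LL_\pi$, and every $\ci$-decidable property of $\pi$ reflects to every closed unbounded $\Sigma_1$ subset of $\pi$ \cite[Theorem 3.7]{N}. In particular $\pi$ is recursively Mahlo and a limit of reflecting ordinals. These results bound $\pi$ from below, but they do not identify it as Harrington \cite{H} identified the ordinal of the Superjump with the first recursively Mahlo ordinal. The second theorem describes the functionals of type 3 computable in $\ci$ by transfinite sequential procedures \cite[Theorem 5.11]{N}. The procedures have to carry a system of \emph{denotations} and \emph{blocks}, which records the nesting of the inductions.
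\smallskip

We will show that both matters are governed by one ordinal, the least $\nu>\omega$ for which $\LL_\nu$ satisfies Kripke-Platek set theory with $\Sigma_1$-separation. To our knowledge, the value of $\pi$ has not been determined before.
\smallskip

Two lines of earlier work are close to ours. Lubarsky \cite{Lub} analysed finitely nested positive inductions, the $\mu$-calculus, in terms of reflection, and M\"ollerfeld \cite{Mol} related the $\mu$-calculus to $\Pi^1_2$-comprehension. Welch \cite{W} has determined the ordinal of a Kleene-style recursion built on infinite time Turing machines, using a search for infinite nestings of $\Sigma_2$-elementary levels of $\LL$. Our lower bound follows a similar plan, with $\Sigma_1$ in place of $\Sigma_2$. The particular difficulty with $\ci$ is that an induction can never erase anything, so it must find an unused integer at every stage. We use new $\Sigma_1$ facts for this purpose, as in the usual projection of a level of $\LL$ into $\omega$, and we look for the next such fact by a recursive call.

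\subsection{Overview and results}
In Section \ref{sec.adm} we describe when a computation can be verified inside an admissible set, and show that this is always possible in the presence of $\Sigma_1$-separation.
\smallskip

Section \ref{sec.comp} contains the converse and the main result. Let $F$ be any functional of type 2, let $\LL^F_\alpha$ be the constructible hierarchy relative to $F$, and let $\nu^F$ be the least nonprojectible ordinal of this hierarchy. We prove that, uniformly in $F$,
\[\text{semi-computable in $\ci$ and $F$}\quad=\quad\text{$\Sigma_1$-definable over $\LL^F_{\nu^F}$ without parameters,}\]
and that the companion of $\ci$ and $F$ is the least level that is $\Sigma_1$-elementary in $\LL^F_{\nu^F}$ (Theorems \ref{thm.main} and \ref{thm.companion}). Normann's reflection theorem follows, in a stronger form.
\smallskip

In Section \ref{sec.type3} we characterise the functionals of type 3 computable in $\ci$. Denotations and blocks can be replaced by the single requirement that the evaluation on $F$ takes fewer than $\nu^F$ steps. The characterisation fails if $\nu^F$ steps are allowed.
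\smallskip

In Section \ref{sec.gaps} we solve Problems 1 and 2 of \cite{N}. An infinite ordinal $\alpha<\pi$ is $\Pi^1_1$-characterisable if and only if some computation has its length between $\alpha$ and the next admissible ordinal, and this fails for unboundedly many $\alpha<\pi$. The gaps in the lengths agree with those for infinite time Turing machines at the scale of admissible ordinals, but not exactly. Section \ref{sec.sum} is a summary.

\section{Computations and admissible sets}\label{sec.adm}

\subsection{Computations and their lengths}
We identify subsets of $\N$ with their characteristic functions. The \emph{stages} of an operator $\Gamma$ are
\[A_0=\emptyset,\qquad A_{\xi+1}=A_\xi\cup\Gamma(A_\xi),\qquad A_\lambda=\bigcup_{\xi<\lambda}A_\xi\quad\text{for limit }\lambda.\]
The \emph{closure ordinal} is the least $\alpha$ with $\Gamma(A_\alpha)\subseteq A_\alpha$, and $\ci(\Gamma)=A_\alpha$. We use Kleene's schemes as interpreted in \cite[Definitions 2.3 and 2.10]{N}, so an operator only needs to be defined on its own stages. By \cite[Theorem 2.11]{N}, this gives the same total functionals as Kleene's original interpretation. We use the recursion theorem and substitution freely, see \cite[Chapter 5]{LN}.

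Fix a total $F:\N^\N\to\N$. Any finite list of inputs of types 1 and 2 can be coded into one such $F$. A \emph{computation} is a tuple $\tau=\langle e,\vec f,\vec a\rangle$, standing for $\{e\}(\ci,F,\vec f,\vec a)$. Apart from the instances of S8, a computation has at most two immediate subcomputations. There are two kinds of instances of S8.
\begin{itemize}
\item[-] An \emph{application of $F$} has immediate subcomputations $\tau_c$ for $c\in\N$. Its value is $F(g)$, where $g(c)$ is the value of $\tau_c$.
\item[-] An \emph{induction} $\tau$ determines computations $\tau_{A,c}$ for $A\subseteq\N$ and $c\in\N$, and thereby the partial operator $\Gamma(A)=\{c:\tau_{A,c}\text{ has a positive value}\}$. Its immediate subcomputations are the $\tau_{A_\xi,c}$ with $\xi$ at most the closure ordinal, and its value is a specified bit of $\ci(\Gamma)$.
\end{itemize}
A terminating computation has a well-founded tree of subcomputations, and the rank of this tree is its \emph{norm}. The inductions \emph{in} $\tau$ are those occurring in this tree, the root included.

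\begin{definition}{\em The \emph{length} $\ell(\tau)$ of a terminating computation is defined as follows.
\begin{itemize}
\item[i)] If $\tau$ is an application of $F$, then $\ell(\tau)=\big(\sum_{c}\ell(\tau_c)\big)+1$.
\item[ii)] If $\tau$ is an induction with closure ordinal $\alpha$, then
\[\ell(\tau)=\sum_{\xi\le\alpha}\sum_c\big(1+\ell(\tau_{A_\xi,c})\big).\]
\item[iii)] Otherwise, $\ell(\tau)$ is the sum of the lengths of the immediate subcomputations, in the order of evaluation.
\end{itemize}}\end{definition}

This is the order type of the calculation assigned to $\tau$ in \cite[Definition 4.5]{N}. No subcomputation is longer than $\tau$, and the length of an induction exceeds its closure ordinal.

The number quantifier $\E$ is computed by an induction with closure ordinal at most $\omega$ \cite[Lemma 2.6]{N}. By a \emph{$\E$-algorithm} we mean a Kleene algorithm in $\E$, $F$ and its arguments, with $\E$ implemented in this way. All the inductions of such an algorithm close by stage $\omega$.

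\subsection{Nonprojectible ordinals}
We view each transitive set as a structure for $\in$ and a predicate for the graph of $F$, and we let $\LL^F_\alpha$ be the constructible hierarchy in this language. If $F$ is constant, then $\LL^F_\alpha=\LL_\alpha$, and we omit $F$ from the notation.

A transitive set is \emph{admissible} if it contains $\omega$ and satisfies Kripke-Platek set theory in this language. It is \emph{nonprojectible} if it also satisfies $\Sigma_1$-separation. We apply both words to $\alpha$ when they apply to $\LL^F_\alpha$. Our reference for admissible sets is \cite{Bar}. In particular, a well-founded relation in an admissible set has its rank function and its collapse in that set.

A $\Sigma_1$-formula is a bounded formula preceded by existential quantifiers. Such formulas persist upwards between transitive structures, and one that holds in the union of a chain holds in some member. We tacitly replace a $\Sigma$-formula $\psi$ by $\exists u\,\psi^{(u)}$, which implies $\psi$ in all transitive structures and is equivalent to $\psi$ in admissible ones. A \emph{sentence} will mean a $\Sigma_1$-sentence without parameters. A \emph{statement over} $\LL^F_\beta$ is a $\Sigma_1$-sentence with parameters from $\LL^F_\beta$. We write $\prec_1$ for $\Sigma_1$-elementary substructure.

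A \emph{code} for an ordinal is a reflexive well-ordering $x$ of a subset of $\N$, and $|x|$ is its order type. By effective transfinite recursion, a $\E$-algorithm computes from $x$ a presentation of $\LL^F_{|x|}$ by numerical terms, together with its satisfaction relation. Similarly, if $|x|\le|y|$, a $\E$-algorithm computes the embedding of $x$ as an initial segment of $y$, and translates the terms of $x$ into terms of $y$. These standard algorithms do not depend on $F$.

\begin{lemma}\label{lem.criterion}
Let $\lambda>\omega$ be a limit ordinal. Assume that for each $\beta<\lambda$ there is a $\delta<\lambda$ such that every statement over $\LL^F_\beta$ that is true in $\LL^F_\lambda$ is true in $\LL^F_\delta$. Then $\lambda$ is nonprojectible.
\end{lemma}
\begin{proof}
Let a set $a$ and the parameters of a $\Sigma_1$-formula $\psi(u)$ belong to $\LL^F_\beta$, and choose $\delta\ge\beta$ as in the assumption. The same elements of $a$ satisfy $\psi$ in $\LL^F_\lambda$ and in $\LL^F_\delta$. So these elements form a set in $\LL^F_{\delta+1}$, and they all have witnesses in $\LL^F_\delta$. This gives separation and collection, and the remaining axioms hold at every limit level.
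\end{proof}

\begin{lemma}\label{lem.nu}
There is a least nonprojectible ordinal $\nu^F$. It is countable, and every smaller ordinal has a code in $\LL^F_{\nu^F}$.
\end{lemma}
\begin{proof}
Choose countable ordinals $\omega=\beta_0<\beta_1<\cdots$ such that every statement over $\LL^F_{\beta_n}$ true in $\LL^F_{\omega_1}$ is true in $\LL^F_{\beta_{n+1}}$. Lemma \ref{lem.criterion} applies to their supremum.

Let $M=\LL^F_{\nu^F}$, and suppose that $\kappa<\nu^F$ is the least ordinal without a code in $M$. Then $\kappa$ is a limit above $\omega$, and no larger ordinal has a code in $M$. Let $\beta<\kappa$. From a code for $\beta$ we obtain an enumeration in $M$ of the statements over $\LL^F_\beta$. To each of them that is true in $\LL^F_\kappa$, assign the first level where it is true. This function is in $M$, and its values are below $\kappa$. By $\Sigma$-collection and the canonical well-ordering of $M$, there is a sequence in $M$ of codes for these values. Their ordered sum is a code in $M$, so the values are bounded below $\kappa$. By Lemma \ref{lem.criterion}, $\kappa$ is nonprojectible, a contradiction.
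\end{proof}

\subsection{Certificates}
\begin{definition}{\em \hspace*{2mm}
\begin{itemize}
\item[a)] A \emph{certificate} is a set $W$ of entries $(\tau,b,\rho,s)$, with $\rho$ an ordinal, such that in each entry the claim that $\tau$ has value $b$ follows by one use of the scheme for $\tau$ from entries of $W$ with smaller ordinals. The item $s$ records the function $g$ in an application of $F$, and the sequence of stages in an induction. We say that $W$ is a certificate \emph{for} each $\tau$ occurring in it.
\item[b)] An \emph{approximation} of length $\eta$ to an induction $\tau$ is a sequence $\{B_\xi\}_{\xi\le\eta}$, together with a certificate for all $\tau_{B_\xi,c}$ with $\xi<\eta$, such that the sequence obeys the recursion for the stages according to the certified values.
\end{itemize}}\end{definition}

By induction on $\rho$, the values in a certificate are correct. So the terms of an approximation are the true stages. A union of certificates is a certificate. Both notions are $\Sigma_1$, by formulas independent of $F$. We let $\Val(\tau,b)$ be the $\Sigma_1$-formula saying that some certificate gives $\tau$ the value $b$.

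\begin{lemma}\label{lem.step}
Let $M$ be admissible.
\begin{itemize}
\item[a)] If a sequence of computations is in $M$, and each has a certificate in $M$, then they have a joint certificate in $M$, and the sequence of values is in $M$.
\item[b)] Let $\tau\in M$ terminate, and assume that each immediate subcomputation that belongs to $M$ has a certificate in $M$. Then $\tau$ has a certificate in $M$, unless $\tau$ is an induction whose closure ordinal is not in $M$. In that case $M$ contains approximations of every length $\eta\in M$.
\end{itemize}
\end{lemma}
\begin{proof}
For a), use $\Sigma$-collection and take the union. If $\tau$ is not an induction, b) follows by adding one entry to a joint certificate for the immediate subcomputations.

Let $\tau$ be an induction with closure ordinal $\alpha$. We show by induction that $M$ contains an approximation of each length $\eta\le\alpha+1$ with $\eta\in M$. If there is one of length $\eta\le\alpha$, then $A_\eta\in M$. By a), the $\tau_{A_\eta,c}$ have a joint certificate in $M$, so the approximation can be extended by one step. At a limit $\eta\in M$, we collect approximations of all smaller lengths, take the union, and add the union of the stages as a last term. If $\alpha\in M$, an approximation of length $\alpha+1$ yields a certificate for $\tau$.
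\end{proof}

\begin{lemma}\label{lem.length}
Let $M$ be admissible and let $\tau\in M$ terminate. The following are equivalent.
\begin{itemize}
\item[i)] $\tau$ has a certificate in $M$.
\item[ii)] $\ell(\tau)\in M$.
\item[iii)] The closure ordinal of every induction in $\tau$ belongs to $M$.
\end{itemize}
\end{lemma}
\begin{proof}
Given a certificate, the lengths of its entries are defined by $\Sigma$-recursion, so i) implies ii). All the closure ordinals are below $\ell(\tau)$, so ii) implies iii). That iii) implies i) follows from Lemma \ref{lem.step} by induction on the norm.
\end{proof}

\begin{lemma}\label{lem.upper}
If $M$ is nonprojectible, every terminating $\tau\in M$ has a certificate in $M$.
\end{lemma}
\begin{proof}
We use induction on the norm. By Lemma \ref{lem.step}, the only case to exclude is that $\tau$ is an induction whose closure ordinal is not in $M$, and that $M$ contains approximations of all lengths in $M$. Let $B$ be the set of integers occurring in the last term of some approximation in $M$. By $\Sigma_1$-separation $B\in M$, and by collection $B\subseteq A_\eta$ for some $\eta\in M$. But $A_{\eta+1}\subseteq B$, so the induction has closed by stage $\eta$, a contradiction.
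\end{proof}

\section{The companion}\label{sec.comp}

\subsection{Searching the constructible hierarchy}
\begin{definition}{\em A \emph{task} is a pair $(x,T)$, where $x$ is a code for an infinite ordinal and $T$ is a set of statements over $\LL^F_{|x|}$, written with the terms of $x$. Its \emph{target}, if there is one, is the least $\gamma>|x|$ such that some member of $T$ is true in $\LL^F_\gamma$.}\end{definition}

\begin{theorem}\label{thm.search}
There is a partial functional $Q$, computable in $\ci$, such that for every $F$ and every task $(x,T)$ with target $\gamma<\nu^F$:
\begin{itemize}
\item[i)] $Q(F,x,T)$ is a code for $\gamma$.
\item[ii)] Every induction in the computation of a bit of $Q(F,x,T)$ has closure ordinal at most $\gamma$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\psi_0,\psi_1,\ldots$ enumerate the statements over $\LL^F_{|x|}$, and call $\{\langle k,n\rangle:n\in\N\}$ \emph{column} $k$. Using the recursion theorem, we let $Q(F,x,T)=\ci(\Gamma)$, where $\Gamma(A)$ is computed as follows.
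\begin{enumerate}
\item If $A=\emptyset$, then $\Gamma(A)$ is a code for $|x|+1$ with its field in column $0$.
\item Otherwise we treat $A$ as a code for an ordinal $\delta>|x|$. If some member of $T$ is true in $\LL^F_\delta$, then $\Gamma(A)=A$.
\item If not, let $U$ be the set of all $\psi_k$ that are false in $\LL^F_\delta$, rewritten with the terms of $A$, and let
\[z=Q(F,A,U).\]
Find the least $k$ such that $\psi_k$ is false in $\LL^F_\delta$ and true in $\LL^F_{|z|}$. Remove from $z$ its initial segment of type $\delta$, and copy the rest into column $k+1$. Then $\Gamma(A)$ is the ordering $A$ followed by this copy.
\end{enumerate}
It does not matter what happens when $A$ or $z$ is not a code of the expected kind. Apart from the call to $Q$, this is a $\E$-algorithm. The functions $U$ and $z$ are supplied by substituting the algorithms for them. This repeats computations, but introduces no other inductions.

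Call a task with a target \emph{good} if i) and ii) hold for it. A \emph{successor} of $(x,T)$ is a task $(y,U)$ where $|y|>|x|$ and $U$ consists of all the statements over $\LL^F_{|x|}$ that are false in $\LL^F_{|y|}$.
\smallskip

\noindent\emph{Claim.} If $(x,T)$ has target $\gamma$, and all its successors with target at most $\gamma$ are good, then $(x,T)$ is good.
\smallskip

We show that, up to the closure ordinal, the stages $A_\xi$ with $\xi\ge1$ satisfy:
\begin{itemize}
\item[-] $A_\xi$ is a code for an ordinal $\delta_\xi$ with $|x|<\delta_\xi\le\gamma$, and it is a proper end-extension of the earlier stages.
\item[-] If the field of $A_\xi$ meets column $k+1$, then $\psi_k$ is true in $\LL^F_{\delta_\xi}$.
\end{itemize}
This is clear for $\xi=1$ and at limits. If $\delta_\xi=\gamma$, then (2) applies and the induction closes. If $\delta_\xi<\gamma$, then (3) applies and $T\subseteq U$. So the successor $(A_\xi,U)$ has a target $\delta'$ with $\delta_\xi<\delta'\le\gamma$. It is good, so $z$ is a code for $\delta'$, and $k$ exists. Since $\psi_k$ is false in $\LL^F_{\delta_\xi}$, column $k+1$ is still unused. Hence $A_{\xi+1}$ is a code for $\delta'$, and both properties are preserved.

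The $\delta_\xi$ increase strictly, so the induction closes by stage $\gamma$, with a code for $\gamma$. Every other induction in the computation comes from $\E$ or from a good task with target at most $\gamma$. This proves the claim.
\smallskip

Now suppose that a task $(x_0,T_0)$ with target $\gamma_0<\nu^F$ is not good. The claim gives an infinite sequence of tasks $(x_n,T_n)$ that are not good, each a successor of the previous one, with targets $\gamma_0\ge\gamma_1\ge\cdots$. Let $\beta_n=|x_n|$ and $\lambda=\sup_n\beta_n$. The $\beta_n$ increase strictly and $\beta_n<\gamma_n$, so $\beta_m<\gamma_n$ for all $m$ and $n$. In particular $\lambda\le\gamma_0$.

A statement over $\LL^F_{\beta_n}$ that is false in $\LL^F_{\beta_{n+1}}$ belongs to $T_{n+1}$. It is therefore false at all levels below $\gamma_{n+1}$, so it is false in every $\LL^F_{\beta_m}$ with $m>n$, and hence in $\LL^F_\lambda$. By Lemma \ref{lem.criterion}, $\lambda$ is nonprojectible. This contradicts $\lambda\le\gamma_0<\nu^F$.
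\end{proof}

Fix a recursive code $x_\omega$ for $\omega$, and for a sentence $\varphi$ let $z_\varphi=Q(F,x_\omega,\{\varphi\})$. If $\varphi$ is true in $\LL^F_{\nu^F}$, we let $\gamma_\varphi$ be the least $\gamma>\omega$ with $\LL^F_\gamma\models\varphi$. Then $\gamma_\varphi<\nu^F$, and $z_\varphi$ is a code for $\gamma_\varphi$.

\subsection{The main theorems}
\begin{theorem}\label{thm.main}
A partial functional $\Phi(F,n)$ is computable in $\ci$ if and only if there is a $\Sigma_1$-formula $\varphi$ without parameters such that, for all $F$, $n$ and $m$,
\[\Phi(F,n)=m\quad\Longleftrightarrow\quad\LL^F_{\nu^F}\models\varphi(n,m).\]
\end{theorem}
\begin{proof}
If $\Phi$ has index $e$, the formula $\Val(\langle e,n\rangle,m)$ works, by Lemma \ref{lem.upper}.

Conversely, let $\varphi$ be given. On input $(F,n)$, let $\chi$ be the sentence $\exists m\in\omega\,\varphi(n,m)$, and let $z=z_\chi$. First apply $\E$ to $z$, which forces all the bits of $z$ to be computed. Then run a $\E$-algorithm that terminates exactly when $z$ is a code. There is one, since the set of codes is $\Pi^1_1$. Finally, search for an $m$ with $\LL^F_{|z|}\models\varphi(n,m)$ and return it.

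If $\Phi(F,n)$ is defined, this terminates by Theorem \ref{thm.search}. Suppose that it terminates with the value $m$. By Lemmas \ref{lem.upper} and \ref{lem.step} a), we have $z\in\LL^F_{\nu^F}$, so $|z|<\nu^F$. Hence $\varphi(n,m)$ holds in $\LL^F_{\nu^F}$, and $\Phi(F,n)=m$.
\end{proof}

The same proof shows that a relation in $F$ and $n$ is semi-computable in $\ci$ if and only if it is uniformly $\Sigma_1$ over $\LL^F_{\nu^F}$.

As in \cite[Section 3]{N}, a code for a hereditarily countable set $X$ is a copy on $\N$ of the transitive closure of $X$, with the elements of $X$ marked. The \emph{companion} of $\ci$ and $F$ consists of the sets with codes computable in $\ci$ and $F$, and $\pi^F$ is the least ordinal not in it.

\begin{theorem}\label{thm.companion}
For every $F$, the companion of $\ci$ and $F$ is $\LL^F_{\pi^F}$. Moreover $\pi^F<\nu^F$, and $\pi^F$ is the least ordinal $\sigma$ such that
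\[\LL^F_\sigma\prec_1\LL^F_{\nu^F}.\]
\end{theorem}
\begin{proof}
Let $M=\LL^F_{\nu^F}$, and let $\sigma$ be the supremum of the $\gamma_\varphi$ for sentences $\varphi$ true in $M$. The set of these sentences is $\Sigma_1$ over $M$, so $\sigma<\nu^F$ by separation and collection. Each element of $\LL^F_{\gamma_\varphi}$ has a code computable from $z_\varphi$, $F$ and $\E$. Hence $\LL^F_\sigma$ is included in the companion.

Let $X$ have a code computed with index $e$. Let $\theta_e(u)$ be the $\Sigma_1$-formula saying that there is a joint certificate for all the bits of this code, and that the code collapses to $u$. By Lemmas \ref{lem.upper} and \ref{lem.step} a), $X\in M$ and $M\models\theta_e(X)$. No other set satisfies $\theta_e$ in any transitive structure. The sentence $\exists u\,\theta_e(u)$ is true in $M$, and so in $\LL^F_\sigma$, which gives $X\in\LL^F_\sigma$. Thus the companion is $\LL^F_\sigma$, and $\sigma=\pi^F$.

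Let $\psi(X_1,\ldots,X_n)$ be a statement over $\LL^F_\sigma$ that is true in $M$, and let $\theta_{e_i}$ define $X_i$. The sentence
\[\exists u_1\cdots\exists u_n\Big(\bigwedge_i\theta_{e_i}(u_i)\wedge\psi(u_1,\ldots,u_n)\Big)\]
is true in $M$, hence in $\LL^F_\sigma$, and its witnesses must be the $X_i$. So $\LL^F_\sigma\prec_1M$. Finally, if $\LL^F_\delta\prec_1M$, then $\delta>\omega$ and $\delta$ bounds every $\gamma_\varphi$.
\end{proof}

\subsection{Some consequences}
We now omit $F$. The sets of integers in $\LL_\nu$ form the minimum $\beta$-model $\mathcal B$ of $\Pi^1_2\text{-}\textsf{CA}_0$, and a set of integers is $\Sigma_1$ over $\LL_\nu$ exactly when it is $\Sigma^1_2$ over $\mathcal B$, in both cases without parameters \cite[Sections VII.3 and VII.5]{Sim}. Theorem \ref{thm.main} therefore gives:

\begin{corollary}
A set of integers is semi-computable in $\ci$ if and only if it is $\Sigma^1_2$ over $\mathcal B$, and it is computable in $\ci$ if and only if it is $\Delta^1_2$ over $\mathcal B$.
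\end{corollary}

The next corollary extends \cite[Theorem 3.7]{N}, where $\mathbf P$ has to be decidable in $\ci$.

\begin{corollary}\label{cor.reflect}
Let $\mathbf P$ be a class of ordinals containing $\pi$. Assume that the set of codes for members of $\mathbf P$ is semi-computable in $\ci$, or merely that $\mathbf P\cap\nu$ is $\Sigma_1$ over $\LL_\nu$ with parameters from $\LL_\pi$. Then $\mathbf P$ meets every closed unbounded $X\subseteq\pi$ that is $\Sigma_1$ over $\LL_\pi$.
\end{corollary}
\begin{proof}
The first assumption implies the second, by Lemmas \ref{lem.nu} and \ref{lem.upper}. Let the $\Sigma_1$-formula $\psi$ define $X$. Consider the statement that there is a limit ordinal $\delta\in\mathbf P$ such that $\LL_\delta$ contains the parameters of $\psi$, and $\psi$ defines an unbounded subset of $\delta$ over $\LL_\delta$. It is true in $\LL_\nu$, with $\delta=\pi$, so it has a witness $\delta<\pi$. By upward persistence, $\delta$ is a limit point of $X$, and so $\delta\in X$.
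\end{proof}

\begin{remark}{\em The corollary fails for sets $X$ that are $\Pi_1$. For each $\delta$ of the form $\gamma_\varphi$, let $n(\delta)$ be the least G\"odel number of such a $\varphi$. Let $X$ consist of those $\delta$ for which $n(\delta)<n(\delta')$ whenever $\delta'>\delta$ is also of this form. Then $X$ is $\Pi_1$ over $\LL_\pi$, unbounded and of order type $\omega$, and it contains no limit ordinal.}\end{remark}

\section{Functionals of type 3}\label{sec.type3}
The sequential procedures of \cite{N} evaluate a functional by putting a transfinite sequence of queries to its argument. We keep only the function that chooses the next query.

\begin{definition}{\em \hspace*{2mm}
\begin{itemize}
\item[a)] A \emph{string} is a sequence $t=\{(f_\xi,a_\xi)\}_{\xi<\eta}$ of countable length, with $f_\xi\in\N^\N$ and $a_\xi\in\N$. A \emph{code} for $t$ is a code for $\eta$ together with the pairs, indexed by its field.
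\item[b)] A \emph{strategy} is a partial map sending strings to \emph{queries} $f\in\N^\N$ or to \emph{values} $m\in\N$. We require that it is computed, from any code for a string in its domain, by one algorithm in $\E$ alone.
\item[c)] The \emph{run} on $F$ starts from the empty string. It appends $(f,F(f))$ whenever the strategy gives the query $f$, takes unions at limits, and ends when the strategy gives a value. Its \emph{length} is that of the final string.
\end{itemize}}\end{definition}

\begin{theorem}\label{thm.type3}
For a total functional $\Phi$ of type 3, the following are equivalent.
\begin{itemize}
\item[i)] $\Phi$ is computable in $\ci$.
\item[ii)] There is a $\Sigma_1$-formula $\varphi$ such that, for every $F$ and every $M$ that is nonprojectible relative to $F$, $\Phi(F)$ is the unique $m$ with $M\models\varphi(m)$.
\item[iii)] There is a $\Sigma_1$-formula $\varphi$ such that, for every $F$, $\Phi(F)$ is the unique $m$ with $\LL^F_{\nu^F}\models\varphi(m)$.
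\item[iv)] There is a strategy whose run on each $F$ has length less than $\nu^F$ and ends with the value $\Phi(F)$.
\end{itemize}
On the other hand, there is a strategy whose run on each $F$ has length exactly $\nu^F$, and which defines a total functional not computable in $\ci$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem.upper}, i) implies ii). Clearly ii) implies iii), and iii) implies i) by Theorem \ref{thm.main}.
\smallskip

Assume iv). Let $\varphi(m)$ say that there is a code for a string agreeing with $F$, with certificates showing that each query is the one computed from the preceding part of the code, and that the value $m$ is computed from the whole code. Only $m=\Phi(F)$ can satisfy this. By Lemma \ref{lem.nu}, the length of the run has a code $x$ in $M=\LL^F_{\nu^F}$. Terminating $\E$-algorithms with arguments in $M$ have certificates in $M$, by Lemma \ref{lem.length}. So $\Sigma$-recursion along $x$ produces, within $M$, a code for the run and the required certificates. This proves iii).
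\smallskip

Assume iii). Given a string $t$ of length $\eta$, let $F_t(f)$ be the first answer to $f$ in $t$, and $0$ if there is none. Let $\delta\le\eta$ be maximal such that every element of $\N^\N\cap\LL^{F_t}_\delta$ is a query in $t$. The strategy acts as follows.
\begin{itemize}
\item[-] If $\LL^{F_t}_\delta\models\varphi(m)$ for some $m$, it gives the least such $m$ as the value.
\item[-] Otherwise, if $\delta<\eta$, it asks for the first function in $\LL^{F_t}_{\delta+1}$, in the canonical well-ordering, that is not yet a query.
\item[-] Otherwise it asks for the zero function.
\end{itemize}
This is computable in $\E$ from any code for $t$. Suppose that $t$ agrees with $F$. By induction, the hierarchies for $F_t$ and $F$ agree as structures up to level $\delta$, and as well-ordered sets up to level $\delta+1$. In particular, a value given before step $\nu^F$ is correct.

Let $\gamma<\nu^F$, and let $\theta<\nu^F$ be the order type of $\N^\N\cap\LL^F_\gamma$ in the canonical well-ordering. From step $\gamma$ on, as long as $\delta<\gamma$, the strategy asks for the first function in $\LL^F_\gamma$ that has not been asked for. Hence
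\begin{equation}\label{eq.catch}
\text{if the run lasts until step $\gamma+\theta$, then $\delta\ge\gamma$ at that step.}
\end{equation}
Taking $\gamma$ with $\LL^F_\gamma\models\varphi(\Phi(F))$, we see that the run ends by step $\gamma+\theta<\nu^F$. This proves iv).
\smallskip

For the last assertion, we change the first clause. The strategy now gives a value when $\LL^{F_t}_\delta$ is nonprojectible. The value is $1$ if $F_t(\lambda n.0)$ is the G\"odel number of an $\in$-sentence true in this structure, and $0$ otherwise. Before step $\nu^F$ we have $\delta<\nu^F$, so no value is given. At step $\nu^F$ we have $\delta=\nu^F$, by \eqref{eq.catch}. Applied to the constant functionals, the resulting functional decides the $\Sigma_1$-theory of $\LL_\nu$. By Theorem \ref{thm.main} it then decides the halting problem for $\ci$, so it is not computable in $\ci$.
\end{proof}

\begin{remark}{\em It follows from iii) that $\ci$ computes every $\Sigma_1$-definable functional whose value can be proved to exist uniquely in Kripke-Platek set theory with infinity and $\Sigma_1$-separation, with a predicate for the argument $F$.}\end{remark}

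\section{Gaps}\label{sec.gaps}
In this section there is no parameter $F$. An ordinal is a \emph{length} if it equals $\ell(\tau)$ for a terminating computation $\{e\}(\ci,\vec a)$. It is \emph{$\Pi^1_1$-characterisable} if its set of codes is $\Pi^1_1$. Problem 1 of \cite{N} asks whether all ordinals below $\pi$ are $\Pi^1_1$-characterisable, and Problem 2 asks whether some ordinal below $\pi$ fails to be a length. Normann expected the two problems to be connected, and also asked for a comparison with the \emph{clockable} ordinals, the halting times on input $0$ of the infinite time Turing machines of Hamkins and Lewis \cite{HL}.

We write $\alpha^+$ for the least admissible ordinal above $\alpha$, and $\Th(\alpha)$ for the set of $\Sigma_1$-sentences true in $\LL_\alpha$. We recall that $\nu$ is a limit of admissible ordinals \cite[Chapter V]{Bar}. We need two further known results.
\begin{itemize}
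\item[(A)] For each $\Pi^1_1$-sentence $\Psi$ there is a $\Sigma_1$-formula $\chi$ such that, for every nonempty countable transitive set $A$ and every admissible set $N$ with $A\in N$, we have $A\models\Psi$ if and only if $N\models\chi(A)$. See \cite{BGM} and \cite[Section 6]{RA}.
\item[(B)] The Theory Machine of Friedman and Welch \cite{FW} is an infinite time Turing machine that produces the $\Sigma_2$-theory of the Jensen level $\JJ_\gamma$ at time $\omega^2\cdot(\gamma+1)$. It does so for all $\gamma$ below the first $\Sigma_2$-admissible ordinal, and so for all $\gamma<\nu$. Thus, if a sentence first becomes true in $\JJ_\gamma$, where $\gamma<\nu$, then waiting for it gives a clockable ordinal in $[\omega^2\cdot\gamma,\omega^2\cdot(\gamma+2))$.
\end{itemize}

\subsection{Lengths and characterisable ordinals}
\begin{theorem}\label{thm.gaps}
Let $\omega\le\alpha<\beta\le\nu$, with $\beta$ admissible. The following are equivalent.
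\begin{itemize}
\item[i)] The interval $[\alpha,\beta)$ contains a length.
\item[ii)] $\Th(\alpha)\ne\Th(\beta)$.
\item[iii)] The interval $[\alpha,\beta)$ contains a clockable ordinal.
\end{itemize}
If $\beta=\alpha^+$, they are also equivalent to:
\begin{itemize}
\item[iv)] $\alpha$ is $\Pi^1_1$-characterisable.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\ell(\tau)\in[\alpha,\beta)$, and consider the sentence saying that there is a certificate for $\tau$ and an ordinal which is the length of $\tau$. By Lemma \ref{lem.length} it is true in $\LL_\beta$, and it is false in $\LL_\alpha$ because $\ell(\tau)\notin\LL_\alpha$. So i) implies ii). Since the run of a machine is defined by $\Sigma$-recursion, iii) implies ii) in the same way.
\smallskip

Let $\varphi\in\Th(\beta)\setminus\Th(\alpha)$, so that $\alpha<\gamma_\varphi<\beta$. Consider the induction that at each stage adds the $z_\varphi$-least element not yet added. Its closure ordinal is $\gamma_\varphi$, so its length exceeds $\alpha$. By Theorem \ref{thm.search}, every induction in it closes by stage $\gamma_\varphi$, so by Lemma \ref{lem.length} its length is less than $\beta$. This gives i).

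Next, let $\gamma$ be least with $\JJ_\gamma\models\varphi$. We have $\gamma<\beta$ because $\JJ_\beta=\LL_\beta$, and $\omega\cdot\gamma>\alpha$ because $\JJ_\gamma\subseteq\LL_{\omega\cdot\gamma}$. So (B) gives iii).
\smallskip

Now let $\beta=\alpha^+$, with $\varphi$ as above. By Theorem \ref{thm.search} and Lemmas \ref{lem.length} and \ref{lem.step}, the bits of $z_\varphi$ have a joint certificate in $\LL_{\alpha^+}$. Choose $m$ so that the part of $z_\varphi$ below $m$ has type $\alpha$. If $y$ is a code for $\alpha$, then $\omega_1^y\ge\alpha^+$. Hence $y$ is a code for $\alpha$ if and only if $\LL_{\omega_1^y}[y]$ contains a joint certificate for the bits of $z_\varphi$ and an isomorphism from $y$ onto the part of $z_\varphi$ below $m$. This condition is uniformly $\Sigma_1$ over $\LL_{\omega_1^y}[y]$, and therefore $\Pi^1_1$. So ii) implies iv).

Finally, let the set $P$ of codes for $\alpha$ be $\Pi^1_1$. For countable $\delta\ge\omega$, the assertion that every code for $\delta$ belongs to $P$ is expressed by one $\Pi^1_1$-sentence over $(\delta,\in)$, and it holds only for $\delta=\alpha$. Take $\chi$ for this sentence as in (A). Then $\alpha$ is the only infinite ordinal satisfying $\chi$ in $\LL_{\alpha^+}$. So the sentence saying that some infinite ordinal satisfies $\chi$ is true in $\LL_{\alpha^+}$ and false in $\LL_\alpha$.
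\end{proof}

Let $\alpha_0$ be the least ordinal with $\LL_{\alpha_0}\prec_1\LL_{\alpha_0^+}$. It is the least $\Pi^1_1$-reflecting ordinal \cite{RA}. The following answers Problem 1 negatively and Problem 2 positively.

\begin{corollary}\label{cor.problems}\hspace*{2mm}
\begin{itemize}
\item[a)] There are unboundedly many $\alpha<\pi$ such that $\alpha$ is not $\Pi^1_1$-characterisable and $[\alpha,\alpha^+)$ contains no length.
\item[b)] The least ordinal that is not $\Pi^1_1$-characterisable is $\alpha_0$.
\item[c)] No admissible ordinal is a length.
\end{itemize}
\end{corollary}
\begin{proof}
a) We have $\pi^+<\nu$ and $\LL_\pi\prec_1\LL_{\pi^+}$. So, for each $\delta<\pi$, it is true in $\LL_\nu$ that there are $\alpha>\delta$ and an admissible $\beta>\alpha$ with $\LL_\alpha\prec_1\LL_\beta$. By Theorem \ref{thm.companion} this is true in $\LL_\pi$. For such an $\alpha$ we have $\Th(\alpha)=\Th(\alpha^+)$, and Theorem \ref{thm.gaps} applies. In particular $\alpha_0<\pi$, and $\alpha_0$ is not $\Pi^1_1$-characterisable.

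b) Suppose that $\alpha<\nu$ is not $\Pi^1_1$-characterisable. Then $\alpha>\omega$ and $\Th(\alpha)=\Th(\alpha^+)$. Let $\sigma\le\alpha$ be the supremum of the $\gamma_\varphi$ for $\varphi\in\Th(\alpha^+)$. Each of these $z_\varphi$ has a joint certificate in $\LL_{\alpha^+}$, so every element of $\LL_\sigma$ is $\Sigma_1$-definable in $\LL_{\alpha^+}$ without parameters. As in the proof of Theorem \ref{thm.companion}, we get $\LL_\sigma\prec_1\LL_{\alpha^+}$. Hence $\LL_\sigma\prec_1\LL_{\sigma^+}$, and $\alpha_0\le\sigma\le\alpha$.

c) If $\alpha$ is admissible and $\ell(\tau)\ge\alpha$, then by Lemma \ref{lem.length} some induction in $\tau$ has closure ordinal at least $\alpha$. So $\ell(\tau)>\alpha$.
\end{proof}

Part c) is the analogue of the theorem in \cite{HL} that no admissible ordinal is clockable.

\subsection{A difference from infinite time Turing machines}
Some gaps are longer for $\ci$ than for the machines. The reason is that one stage of an induction consists of infinitely many subcomputations, which cannot share their work. The proof is a variant of the reflection arguments used in \cite{RA} to bound closure ordinals.

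\begin{theorem}\label{thm.long}
If $\LL_\alpha\prec_1\LL_{\alpha^+}$, then there is no length in $[\alpha,\alpha^+\cdot\omega)$. There is, however, a clockable ordinal in $[\alpha_0^+,\alpha_0^+\cdot2)$.
\end{theorem}
\begin{proof}
The assumption implies that $\alpha$ is admissible. We show, by induction on the norm, that every terminating $\tau\in\LL_\alpha$ with $\ell(\tau)<\alpha^+\cdot\omega$ has a certificate in $\LL_\alpha$. By Lemma \ref{lem.length}, this proves the first assertion.

By Lemma \ref{lem.step}, we only have to exclude that $\tau$ is an induction with closure ordinal at least $\alpha$, having approximations in $\LL_\alpha$ of all lengths below $\alpha$. In that case, taking their union gives an approximation in $\LL_{\alpha^+}$ with last term $A_\alpha$. Since $\ell(\tau)<\alpha^+\cdot\omega$, there is a $k$ such that $\ell(\tau_{A_\alpha,c})<\alpha^+$ for all $c\ge k$. These computations have a joint certificate in $\LL_{\alpha^+}$, by Lemmas \ref{lem.length} and \ref{lem.step}.

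Suppose that $c\ge k$ and $c\in\Gamma(A_\alpha)$. The statement that there is an approximation with last term $B$ and a certificate showing $c\in\Gamma(B)$ is true in $\LL_{\alpha^+}$. So it is true in $\LL_\alpha$, and $c\in A_\alpha$.

Let $s$ be the finite set $\{c\in A_\alpha:c<k\}$. We have shown that the following is true in $\LL_{\alpha^+}$: there is an approximation with last term $B\supseteq s$, and a joint certificate for the $\tau_{B,c}$ with $c\ge k$, showing that each such $c$ in $\Gamma(B)$ is already in $B$. This is then true in $\LL_\alpha$, with $B=A_\xi$ for some $\xi<\alpha$. No $c\ge k$ enters at stage $\xi+1$. No $c<k$ enters either, since $A_{\xi+1}\subseteq A_\alpha$ and $s\subseteq A_\xi$. So the induction has closed by stage $\xi$, a contradiction.
\smallskip

For the second assertion, consider the sentence saying that there are $\alpha$ and an admissible $\beta>\alpha$ with $\LL_\alpha\prec_1\LL_\beta$. It is false in $\JJ_{\alpha_0^+}=\LL_{\alpha_0^+}$, by the minimality of $\alpha_0$. It is true in $\JJ_\gamma$ for some $\gamma<\alpha_0^+\cdot2$, with $\alpha_0$ and $\alpha_0^+$ as witnesses. Now apply (B).
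\end{proof}

\section{Summary and open problems}\label{sec.sum}
A terminating computation in $\ci$ and $F$ can be verified in any admissible set with $\Sigma_1$-separation. Conversely, a nested search by inductions can only fail to return if it has produced such a set. These two facts determine the companion, the semi-computable relations and the computable functionals of type 3, for all parameters of type 2.

Our description of the lengths is less complete. Theorem \ref{thm.gaps} decides which intervals with an admissible right end point contain a length, and Theorem \ref{thm.long} shows that the exact end points of the gaps are not those known from infinite time Turing machines. We have not determined them.

\begin{problem}{\em Given an ordinal $\alpha<\pi$ that begins a gap, what is the least length above $\alpha$, in terms of the constructible hierarchy?}\end{problem}

\end{document}
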